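# Static elastic fluctuations fix the lifetime and the heat conduction of propagating vibrations in amorphous solids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of amorphous silicon suggest that its heat is carried mostly by elastic waves scattered by elastic fluctuations. That conclusion, and its later extensions to the bulk, rest on fitted linewidths and an assumed kinetic formula. Here we derive both from the atomic equations of motion for uniformly stable, isotropic networks with short-range disorder of any strength. At low frequency the dynamic structure factor is a Lorentzian of half-width $B\omega^4$, where $B$ is given exactly by the sample-to-sample covariance of the relaxed elastic moduli and the density. The same covariance gives the exact leading conductivity of these waves when anharmonic damping is weak, and the share of heat left to non-propagating vibrations tends to zero. The usual kinetic formula is exact if moduli and density are uncorrelated. Otherwise it needs a correction, which we compute and bound.

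---

Heat moves through a glass by sound-like waves and by vibrations that have no wavevector, called propagons and diffusons [1]. Any attempt to engineer the conductivity depends on how the heat is divided between them and on what scatters the waves.

Amorphous silicon (a-Si) has been the main test case. Normal-mode studies gave propagons a minority share [1,2]. Moon, Latour, and Minnich [3] inserted lifetimes from the dynamic structure factor into a Debye model and obtained 90%. They attributed the broadening to elastic fluctuations and named the vibrations below 2 THz as their main uncertainty. Fiorentino *et al.* [4] extrapolated fitted $\omega^4$ linewidths with a kinetic formula and concluded that the conductivity diverges unless anharmonicity intervenes.

The scattering strength has been harder to predict. Caroli and Lemaître [5] found that a microscopic version of fluctuating elasticity theory greatly underestimates it. Kapteijns *et al.* [6] found numerically that it follows the sample-to-sample variance of the shear modulus, but left the prefactor open. Szamel and Flenner [7] expressed it through the exact normal modes and showed that non-affine motion dominates.

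Three steps in this picture therefore lack a derivation: the line shape, the quantitative link between width and elastic fluctuations, and the passage from a linewidth to a conductivity. Existing transport theory does not supply them, because a glass is not weakly disordered. Kinetic limits [8,9] and recent work on quantum diffusion [10,11] assume a small coupling. Homogenization allows strong disorder, but in three dimensions the expansion of Ref. [12] stops at times of order $\omega^{-2}$, far short of the scattering time $\omega^{-4}$.

In this work we carry out all three steps without expanding in the disorder. The idea is to treat the non-affine relaxation within a wavelength exactly, as a static problem. What remains is a scattering problem that is weak at low frequency, whatever the disorder on the atomic scale.

We consider atoms of unit mass at positions $r_i\in\mathbb R^3$, with mean density $\rho$, under three assumptions.

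(i) The atoms have a minimum separation, and every unit ball contains one. Pairs closer than a fixed $r_0\ge3$ are called bonds, and $(Du)_{ij}=u_j-u_i$ on bonds. The dynamical matrix is $H=D^*KD$, with $K$ real, symmetric, bounded, and of finite range. Three-body forces are allowed.

(ii) The network is uniformly stable: $\langle u,Hu\rangle\ge c_0\|Du\|^2$ for some $c_0>0$.

(iii) Positions and force constants are generated from a marked Poisson process, the "noise", by a rule that commutes with translations, rotations, and reflections. The structure in a unit ball is determined by the noise within distance $\ell$, except with a probability that decays faster than any power of $\ell$. On a torus, the same rule produces periodic samples obeying (i) and (ii).

We also take the sound speeds $c_L$ and $c_T$ to differ. An example is saturated random sequential packing [13] with central springs on all bonds and $r_0$ large enough to make every neighborhood rigid. Korn's inequality then gives (ii).

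In a periodic sample of volume $V=L^3$ and density $\rho_V$, impose a displacement gradient $F$ and let the atoms relax. Thus $\psi_F=Fr+\phi_F$, with $\phi_F$ periodic and $H\psi_F=0$. The relaxed moduli are

$$C_V(F',F)=V^{-1}\langle D\psi_{F'},KD\psi_F\rangle. \tag{1}$$

For two waves in branches $b,b'\in\{L,T\}$, with directions $n,n'$ and polarizations $e,e'$, define

$$\xi=\frac{C_V(e'\otimes n',e\otimes n)}{\rho\,c_bc_{b'}}-\frac{\rho_V}{\rho}\,e\cdot e',\qquad \sigma=\lim_{V\to\infty}V\operatorname{Var}\xi. \tag{2}$$

We show below that the limit exists. Let $w_L=c_L^{-3}$ and $w_T=2c_T^{-3}$, and let $\langle\cdot\rangle_{bb'}$ be the average over directions and polarizations. Set

$$B_{bb'}=\frac{w_{b'}}{8\pi}\langle\sigma\rangle_{bb'},\qquad B'_{bb'}=\frac{w_{b'}}{8\pi}\langle\sigma\,n\cdot n'\rangle_{bb'},\qquad B_b=\sum_{b'}B_{bb'}. \tag{3}$$

We assume $B_L,B_T>0$. All of these quantities are static.

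Our first result concerns the dynamic structure factor of the infinite harmonic solid,

$$S_b(q,\omega)\propto\sum_\nu\big|\langle\nu|e\,e^{iq\cdot r}\rangle\big|^2\,\delta(\omega-\omega_\nu), \tag{4}$$

where $\nu$ labels normal modes and $S_b$ has unit area. *With $\Omega=c_b|q|$, there is a line center $\omega_b(q)=\Omega[1+o(1)]$ such that, weakly as $q\to0$,*

$$\Omega^4S_b\big(q,\omega_b(q)+\Omega^4t\big)\longrightarrow\frac1\pi\,\frac{B_b}{t^2+B_b^2}. \tag{5}$$

The width has the form of the Born approximation for a weakly inhomogeneous continuum [8]. Equation (5) says that this form is exact at any disorder strength, provided one uses the fluctuations of the full relaxed tensor (1).

Our second result concerns the conductivity. We use the classical quasi-harmonic Green–Kubo formula [14], which does not presuppose propagation:

$$\kappa=\frac{k_B}{V}\sum_{\mu\nu}\frac{|\langle\mu|[H,X]|\nu\rangle|^2}{4\omega_\mu\omega_\nu}\,\frac{\gamma_\mu+\gamma_\nu}{(\omega_\mu-\omega_\nu)^2+(\gamma_\mu+\gamma_\nu)^2}. \tag{6}$$

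Here $X$ is a Cartesian coordinate and $V\to\infty$ is taken first. The anharmonic half-width is $\gamma(\omega)=\gamma_0\omega^s$ with $0\le s<3$. The case $s=0$ is the broadened Allen–Feldman formula, and $s=2$ is Akhiezer damping.

The two widths cross near $\omega_*=\gamma_0^\beta$, where $\beta=1/(4-s)$. Let $\kappa_I$ be the part of Eq. (6) with both frequencies in $I=[\omega_*/M,M\omega_*]$. Introduce the vector $c=(c_L,c_T)$, the product $(y,z)=\sum_bw_by_bz_b$, and the matrix $\mathsf B_{bb'}=B_b\delta_{bb'}-B'_{bb'}$, which is symmetric in this product. *For every $M>1$, as $\gamma_0\to0$,*

$$\kappa_I=[1+o(1)]\,\frac{k_B}{12\pi^2}\int_I\omega^2\,\big(c,[\gamma(\omega)+\omega^4\mathsf B]^{-1}c\big)\,d\omega. \tag{7}$$

Dropping $B'$ gives the usual kinetic formula, with energy lifetime $1/[2(\gamma+B_b\omega^4)]$. To bound the error in doing so, reverse $n'$ at fixed $e'$. The modulus term of $\xi$ changes sign and the density term does not. Hence only their two variances contribute to $B_{bb'}$, and only their covariance contributes to $B'_{bb'}$. The kinetic formula is therefore exact when moduli and density are uncorrelated.

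In general, the mean of $(n\cdot n')^2$ weighted by $(e\cdot e')^2$ is $3/5$, $1/5$, and $2/5$ for the LL, LT, and TT channels. The Cauchy–Schwarz inequality gives $|B'_{bb'}|\le\sqrt{3/5}\,B_{bb'}$, so $\mathsf B$ lies between the matrices $(1\pm\sqrt{3/5})\operatorname{diag}(B_b)$. The ratio of Eq. (7) to the kinetic estimate thus lies between 0.56 and 4.44.

Since $\mathsf B$ is positive, we can diagonalize it and integrate:

$$\lim_{M\to\infty}\lim_{\gamma_0\to0}\gamma_0^{\beta}\,\kappa_I=\frac{k_B\,\beta}{12\pi\sin\pi\beta}\,\big(c,\mathsf B^{\beta-1}c\big). \tag{8}$$

Every term of Eq. (6) is nonnegative, so Eq. (8) is also a lower bound on $\liminf\gamma_0^\beta\kappa$. The diffusivity of mode $\mu$ is the sum over $\nu$ in Eq. (6). Modes whose diffusivity is below any fixed threshold $d_*$, such as an atomic spacing times a sound speed, carry at most $3\rho k_Bd_*$. *Their share of the heat is $O(\gamma_0^\beta)$ and tends to zero.*

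These results establish the dominance of propagating vibrations proposed in Ref. [3] for a whole class of solids, in the limit of weak anharmonicity. They also prove the divergence inferred in Ref. [4] and determine its coefficient. They qualify the view that elastic fluctuations alone limit the conduction: for Akhiezer damping, Eq. (8) scales as $(\gamma_0\mathsf B)^{-1/2}$, so disorder and anharmonicity enter equally.

We now prove Eqs. (5) and (7) in three calculations. The first adapts static methods from stochastic homogenization [15], where the covariance of periodic-sample moduli is known to govern static fluctuations [16]. The second uses the idea of Black, Drogin, and Hernández [10] that $L^4$ bounds on a resolvent control its self-consistent equation. The third evaluates Eq. (6).

Throughout, $\epsilon\to0$ is the frequency of interest, and

$$\lambda=\epsilon^{3/2},\qquad x=\epsilon r,\qquad h=H/\epsilon^2,\qquad G=(h-\zeta)^{-1},\qquad \zeta=E+i\eta,$$

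with $1/2\le E\le2$ and $\lambda^2\lesssim\eta\le1$. We write $\Phi\prec Z$, or $\Phi=O_\prec(Z)$, if for every $\tau>0$ the probability that $|\Phi|>\epsilon^{-\tau}Z$ is smaller than every power of $\epsilon$. The sign $\simeq$ omits errors that are smaller than the displayed order by a positive power of $\epsilon$.

Our resolvents are bounded by powers of $1/\epsilon$. Conjugation with an exponential weight shows that their kernels decay exponentially beyond $|x|\sim\epsilon^{-4}$. We may therefore take expectations of $\prec$ bounds, restrict random kernels to $|x|\le\epsilon^{-10}$, and drop terms smaller than every power of $\epsilon$. By (i), the Poincaré and Sobolev inequalities hold on the bond graph.

We use one probabilistic inequality [17]. If $\Phi$ depends on independent cells, and $\Delta_y\Phi$ is its change when cell $y$ is resampled, then for $p\ge2$

$$\mathbb E|\Phi-\mathbb E\Phi|^p\le C_p\,\mathbb E\Big(\sum_y|\Delta_y\Phi|^2\Big)^{p/2}. \tag{9}$$

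First, we reduce the solid to a weak-scattering problem. For a smooth, compactly supported, radial bump $\chi\ge0$, map continuum fields to the atoms by

$$(\Lambda f)_i=\epsilon^{3/2}\int\chi(\epsilon r_i-x)f(x)\,dx.$$

If $\chi$ has radius $t$ and height $\chi_0$, the Poincaré inequality gives $\|u\|^2\le Ct^2\epsilon^{-2}\|Du\|^2+C_t\chi_0^{-2}\|\Lambda^*u\|^2$. We fix $t$ small and then $\chi_0$ large, so that $h+\Lambda\Lambda^*\ge4$.

For $|\zeta|\le3$, the operator $P=h+\Lambda\Lambda^*-\zeta$ is then coercive. Its inverse $Q$ is bounded and analytic, and it decays exponentially on the scale $|x|\sim1$. With $T=\Lambda^*Q\Lambda$, the resolvent identity gives exactly

$$R:=(1-T)^{-1}=1+g,\qquad g=\Lambda^*G\Lambda,\qquad G\Lambda=Q\Lambda R,\qquad G=Q+Q\Lambda R\Lambda^*Q. \tag{10}$$

Write $1-T=A-W$, where $A=1-\mathbb ET$ and $W$ has mean zero. By the decay of $Q$ and (iii), $W$ is *local*. This means that its kernel is negligible for $|x-x'|>\epsilon^{-\tau}$ and depends, up to negligible terms, only on the noise within that distance. By isotropy, $A$ is a Fourier multiplier $\sum_ba_b(|k|,\zeta)\Pi_b$, where $\Pi_b$ projects on branch $b$.

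Let $\theta(k)=\rho\hat\chi(k)^2$. We claim that

$$a_b=\frac{c_b^2k^2-\zeta}{c_b^2k^2+\theta(k)-\zeta}+O_\prec(\epsilon^{1/2}),\qquad W(x,x')\prec\lambda. \tag{11}$$

For the covariance of $W$, define $\mathcal M[Y]=\mathbb E[W(E)\,Y\,W(E)]$, $\theta_b=\theta(1/c_b)$, and $\delta_b=\pi\theta_b\Pi_b\,\delta(c_b^2k^2-1)$. We claim that at $E=1$ and $k=n/c_b$,

$$\Pi_b\mathcal M[\delta_{b'}]\Pi_b\simeq\frac{2\lambda^2B_{bb'}}{\theta_b}\Pi_b,\qquad \Pi_b\mathcal M[n_1\delta_{b'}]\Pi_b\simeq\frac{2\lambda^2B'_{bb'}}{\theta_b}\,n_1\Pi_b. \tag{12}$$

To prove these claims, consider the response $u=Qp_k$ to the plane wave $p_k=e\,e^{i\epsilon k\cdot r}$. The constants below grow at most polynomially in $|k|$, which the decay of $\hat\chi$ compensates. The weighted energy estimate bounds the mean of $|u|^2+\epsilon^{-2}|Du|^2$ on every ball of radius $1/\epsilon$. The Sobolev inequality then gives $|u|\lesssim\epsilon^{-1/2}$, so $|Hu|\lesssim\epsilon$.

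Suppose that $\epsilon^{-1}Du\prec Z$ with $Z\ge1$, and hence $u\prec Z$. This holds initially for $Z=\epsilon^{-3/2}$, and we will improve it to $Z=1$.

Resample the noise in the atomic unit cube at $y$. A prime on an operator or field marks the resampled solid. A hat transfers a field from one solid to the other by taking its value at the nearest atom. For any field $v$,

$$\langle v,P(\hat u'-u)\rangle=\langle v,P\hat u'\rangle-\langle\hat v,P'u'\rangle+\langle\hat v,p_k\rangle-\langle v,p_k\rangle. \tag{13}$$

On the right, everything cancels except terms involving atoms at distance $\prec1$ from $y$. These are $\prec Z(\epsilon^{-1}|Dv|_y+|v|_y+[v]_y)$. Here $|\cdot|_y$ is the norm on that neighborhood. The quantity $[v]_y$, which comes from $\Lambda\Lambda^*$, is the mean of $|v|$ within $C/\epsilon$ of $y$. The squares of Eq. (13) therefore sum to $O_\prec\big(Z^2(\epsilon^{-2}\|Dv\|^2+\|v\|^2)\big)$.

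Let $\Phi$ be a linear functional bounded by $M_0\|D\cdot\|$, and write it as $\langle v,P\,\cdot\rangle$. Coercivity gives $\epsilon^{-1}\|Dv\|+\|v\|\lesssim\epsilon M_0$. Equation (9) then yields

$$\Phi(u)-\mathbb E\Phi(u)\prec\epsilon M_0Z. \tag{14}$$

Extend $u$ to be constant on Voronoi cells, and let $u_\varrho$ be this field mollified over a radius $\varrho$. We use Eq. (14) for $\nabla u_\varrho(0)$, with $M_0\sim\varrho^{-3/2}$. We also use it for $u(0)$, with $M_0\sim1$ by the Sobolev inequality. Resampling additionally changes the extension, by $O_\prec(\epsilon Z)$ near $y$, and this contribution obeys the same bounds.

Now let $\mathcal E(\varrho)$ be the sum of $|Du|^2$ over a ball of radius $\varrho$. For $f=u-\text{const}$ and a cutoff $\varphi$,

$$\langle\varphi f,H\varphi f\rangle=\operatorname{Re}\langle\varphi^2f,Hu\rangle-\tfrac12\langle f,[\varphi,[\varphi,H]]f\rangle.$$

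Together with (ii), for $\varrho$ above a constant this gives

$$\mathcal E(\varrho)\lesssim\varrho^{-2}\sum_{\varrho<|r_i|<2\varrho}|u_i-\text{const}|^2+\epsilon^2\varrho^5. \tag{15}$$

We use Eq. (15) in two ways. Comparing $u$ with $u_{t\varrho}$ gives

$$\mathcal E(\varrho)\lesssim t^2\mathcal E(3\varrho)+\int_{|r|<3\varrho}|\nabla u_{t\varrho}|^2+\epsilon^2\varrho^5.$$

By stationarity, each moment norm of $\mathcal E(3\varrho)$ is at most a fixed constant times that of $\mathcal E(\varrho)$. For small fixed $t$, the first term is therefore absorbed. Equation (14) and $|\mathbb E\nabla u_{t\varrho}|\lesssim\epsilon$ give $\mathcal E(\varrho)\prec\epsilon^2(Z^2+\varrho^5)$.

The Poincaré inequality on the annulus gives instead $\mathcal E(\varrho)\le C[\mathcal E(3\varrho)-\mathcal E(\varrho)]+C\epsilon^2\varrho^5$. By iteration, $|Du|^2\lesssim\varrho^{-2\alpha}\mathcal E(\varrho)+\epsilon^2\varrho^5$ at the center, for some $\alpha>0$. Choosing $\varrho\sim Z^{1/3}$ replaces $Z$ by $Z^{1-\alpha/3}+Z^{5/6}$. Finitely many repetitions bring $Z$ below any $\epsilon^{-\tau}$. Equation (14) for $u(0)$ now gives

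$$u_i=e^{i\epsilon k\cdot r_i}(\bar u+f_i),\qquad f\prec\epsilon,\qquad Hu\prec\epsilon^2, \tag{16}$$

where $\bar u=\mathbb Eu(0)$ and $f$ is stationary.

The same argument, with $h+1$ in place of $P$, applies to $\epsilon(Fr+\phi_F^\epsilon)$. Here $\phi_F^\epsilon=-(H+\epsilon^2)^{-1}H(Fr)$ is a screened non-affine field, whose mean vanishes by inversion symmetry. The result is $\phi_F^\epsilon\prec|F|$.

To compare these fields, let $\langle\!\langle\cdot\rangle\!\rangle$ be the expected sum per unit volume. Cutting off at a large radius extends (ii) to stationary fields $d$:

$$c_0\langle\!\langle|Dd|^2\rangle\!\rangle\le\langle\!\langle|d|\,|Hd|\rangle\!\rangle. \tag{17}$$

For $d=\phi_F^\epsilon-\phi_F^{\epsilon'}$ with $\epsilon/2\le\epsilon'\le\epsilon$, the right side is $\prec\epsilon^2$. Thus $D(Fr+\phi^\epsilon_F)$ converges, with root-mean-square error $\prec\epsilon$, to a stationary limit $D\psi_F$. By interpolation this limit has all moments.

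Next take $F=i\epsilon\,\bar u\otimes k$ and $d=f-\phi^\epsilon_F$. Expanding the phase in Eq. (16) around an atom shows that $Hd\prec\epsilon^2$, while $d\prec\epsilon$. Equation (17) gives, in root mean square,

$$Du=i\epsilon\,e^{i\epsilon k\cdot r}D\psi_{\bar u\otimes k}+O_\prec(\epsilon^{3/2}). \tag{18}$$

On a torus, the argument with $\epsilon=1/L$ and no screening gives $\phi_F\prec1$ for the mean-zero relaxation. By Eq. (17), its bond differences are within $O_\prec(L^{-1/2})$, in root mean square, of those of the field screened with $\epsilon=L^{-1/2}$. The screened field agrees with its infinite-volume counterpart farther than $L^{3/4}$ from the faces. Hence the periodic $D\psi_F$ converges to the stationary one, and $\mathbb EC_V$ converges to the isotropic tensor that defines $c_L$ and $c_T$.

We can now prove the first part of Eq. (11). Equation (16), with Eq. (9) applied to the smoothed density, gives

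$$\epsilon^{3/2}\Lambda^*u=\rho\hat\chi(k)\,\bar u\,e^{ik\cdot x}+O_\prec(\epsilon).$$

Testing $Pu=p_k$ against plane waves and using Eq. (18) gives $(c_b^2k^2+\theta-\zeta)\bar u=e+O_\prec(\epsilon^{1/2})$. Since $a_b=1-\theta\,e\cdot\bar u+O_\prec(\epsilon)$, the formula for $a_b$ follows. Its denominator stays away from zero because $\bar u$ is bounded. Derivatives of $a_b$ also converge at a power rate, because $T$ is analytic in $\zeta$ and has a uniformly smooth, exponentially decaying kernel.

For the fluctuations, take $v=Q^*p_{k'}$ in Eq. (13), where $p_{k'}$ has polarization $e'$. The plane-wave matrix element of $\Delta_yT$ is $\epsilon^3\hat\chi(k)\hat\chi(k')$ times

$$\langle v,P(\hat u'-u)\rangle+\big[\langle p_{k'},u'\rangle-\langle p_{k'},\hat u'\rangle\big]. \tag{19}$$

By Eq. (16) this expression is $\prec1$. So $\Delta_yT(x,x')\prec\epsilon^3$, and only $O_\prec(\epsilon^{-3})$ cells $y$ matter at a given $x$. Equation (9) gives $W\prec\lambda$, completing Eq. (11).

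At $\zeta=1$, inserting Eqs. (16) and (18) turns expression (19) into $e^{i\epsilon(k-k')\cdot y}$ times

$$-\mathcal U_y(\bar v\otimes k',\bar u\otimes k)+\mathcal N_y\big[(1-\theta(k)-\theta(k'))\,\bar v\cdot\bar u+\bar v\cdot e+e'\cdot\bar u\big], \tag{20}$$

with root-mean-square error $\prec\epsilon^{1/2}$. Here $\mathcal N_y$ is the change in the number of atoms, and

$$\mathcal U_y(F',F)=\langle D\hat\psi_{F'},K'D\psi'_F\rangle-\langle D\psi_{F'},KD\hat\psi'_F\rangle$$

is a sum over bonds near $y$. In a periodic sample, $\mathcal U_y$ equals $\Delta_y(VC_V)$ exactly, because a relaxed field does no work on periodic displacements.

On the shells $k=n/c_b$ and $k'=n'/c_{b'}$, we have $\bar u\simeq e/\theta_b$ and $\bar v\simeq e'/\theta_{b'}$. The square bracket in expression (20) reduces to $e\cdot e'/\theta_b\theta_{b'}$. Up to a deterministic phase, the matrix element of $\Delta_yT$ is therefore

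$$\simeq\epsilon^3(\theta_b\theta_{b'})^{-1/2}\,\xi_y, \tag{21}$$

where $\xi_y$ is the infinite-volume limit of $\Delta_y(V\xi)$.

Order the cells lexicographically, and let $\mathbb E_y$ condition on the cells up to and including $y$. A centered function $\Phi$ is the sum of the orthogonal increments $-\mathbb E_y\Delta_y\Phi$. Apply this to $V\xi$. Cells near the faces are a fraction $O(L^{-1/4})$ of the total and each contributes $O_\prec(1)$. The limit (2) thus exists and equals $\mathbb E(\mathbb E_0\xi_0)^2$.

Apply the same decomposition to $W$, with $W_0=\mathbb E_0\Delta_0T$. For any multiplier $Y$,

$$\mathcal M[Y](k)=\epsilon^{-3}\int\frac{d^3k'}{(2\pi)^3}\,\mathbb E\big[W_0(k,k')\,Y(k')\,W_0(k',k)\big]. \tag{22}$$

By locality and analyticity, the kernel of $\mathcal M$ and its derivatives in $k,k',E$ are $\prec\lambda^2$ and rapidly decaying. Inserting expression (21) and $\int d^3k\,(2\pi)^{-3}\delta(c_b^2k^2-1)=1/(4\pi^2c_b^3)$ proves Eq. (12).

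Second, we average the resolvent $R=(A-W)^{-1}$. A bar now denotes expectation. Suppose that the kernel of $g$ is $\prec N$, with $1\le N\le\lambda^{-1/2}$. Let $\|g\|_p$ stand for a deterministic $\prec$ bound on the $L^p$ norms of its rows and columns. Then

$$\|g\|_2^2\prec N/\eta,\qquad g-\bar g\prec\lambda\,(1+\|g\|_4^2),\qquad \|\mathbb E[WR]\|\prec\lambda^2N/\eta. \tag{23}$$

The first bound follows from $\eta G^*G=\operatorname{Im}G$.

For the second, resample a unit cube in $x$. Then $R'-R=R(\Delta W+\Delta W\,R'\Delta W)R$, and the middle factor is local and $\prec\lambda$. Equation (9) and the Cauchy–Schwarz inequality over cubes give the bound.

For the third, let $1_x$ restrict to a unit cube, and resample all the noise on which $1_xW$ depends. Then $1_xW$ has mean zero and is independent of $R'$, so

$$\mathbb E[1_xWR]=\mathbb E[1_xWR'(W-W')R]. \tag{24}$$

The operator in front of the last $R$ is local and $\prec\lambda^2N$. Apply both sides to a fixed function, sum the squared norms over cubes, and use $\|R\|\lesssim1/\eta$.

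We first use Eq. (23) above the scattering scale. Fix a small $\delta>0$, and suppose that $\eta\ge\lambda^{2-\delta}$ and $N=\lambda^{-\delta/2}$. Since $A\bar R=1+\mathbb E[WR]$, we have $|\bar R_b|\le2/|a_b|$. By Eq. (11), $a_b(\cdot,E)$ has one simple zero $k_b$, and

$$|a_b|\gtrsim\min\big(1,\,||k|-k_b|+\eta\big).$$

Large wavevectors are negligible because $|\bar g_b|\le\theta/\eta$. The angular integral of $e^{ik\cdot x}\Pi_b$ is $O(1/(1+|k||x|))$, and the radial integral costs a logarithm. Thus $\bar g(x)\prec(1+|x|)^{-1}$.

If $g-\bar g\prec\Psi$, it follows that $\|g\|_4^4\prec1+\Psi^2N/\eta$. Equation (23) then replaces $\Psi$ by $\lambda+\lambda^{\delta/4}\Psi$. Iterating,

$$g(x,x')\prec(1+|x-x'|)^{-1}+\lambda. \tag{25}$$

To remove the supposition on $N$, let $U=\eta_0^{1/2}G(\eta_0)\Lambda$, so that $U^*U=\operatorname{Im}g(\eta_0)$. For $\eta<\eta_0$, the spectral theorem gives

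$$g(\eta)=g(\eta_0)+U^*OU,\qquad\|O\|\le\eta_0/\eta. \tag{26}$$

Equation (25) at $\eta_0$ therefore implies $N=\lambda^{-\delta/2}$ down to $\lambda^{\delta/2}\eta_0$. Starting from $\eta=1$, where $g$ is bounded, we reach Eq. (25) at $\eta_0=\lambda^{2-\delta}$ in finitely many steps.

To reach the scattering scale itself, split $g(\eta_0)$ at $|x-x'|=1/\lambda$. By Young's inequality, the near part has norm $\prec\lambda^{-1/2}$ from $L^{4/3}$ to $L^4$, and $\prec\lambda^{-2}$ on $L^2$. The far part then has norm $\prec\lambda^{-2}$ on $L^2$, and $\prec\lambda$ from $L^1$ to $L^\infty$. By interpolation, it too has norm $\prec\lambda^{-1/2}$ from $L^{4/3}$ to $L^4$. Hence

$$\|U\|_{L^1\to\ell^2}\prec1,\qquad\|U\|_{L^{4/3}\to\ell^2}\prec\lambda^{-1/4}. \tag{27}$$

From now on $\eta/\lambda^2$ stays in a compact subset of $(0,\infty)$. Because $\delta$ is arbitrary, Eqs. (25)–(27) give $g\prec1$ and $\|g\|_4\prec\lambda^{-1/4}$.

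The conductivity will require $Y=\eta RJR^*$, where $J=\partial_{k_1}A(E)$ has a smooth, rapidly decaying kernel. The main part $\eta gJg^*$ also has the form $U^*OU$ with $\|O\|\lesssim\eta_0/\eta$, so $Y$ obeys the same two bounds as $g$. We treat both at once through

$$\mathbf R=\begin{pmatrix}R&Y\\0&R^*\end{pmatrix}=\begin{pmatrix}A-W&-\eta J\\0&A^*-W^*\end{pmatrix}^{-1}.$$

The proof of the second bound in Eq. (23) shows that the kernel of $\mathbf R-\bar{\mathbf R}$ is $\prec\lambda^{1/2}$.

Write Eq. (24) for $\mathbf R$ and make two replacements. Replace the middle resolvent by $\bar{\mathbf R}$, with a local error $\prec\lambda^{5/2}$. Then replace the last resolvent by a copy in which all the noise entering the other factors is resampled, with a local error $\prec\lambda^3$. Each error multiplies $\|\mathbf R\|\lesssim\lambda^{-2}$.

The expectation now factorizes, and the term with $W'$ vanishes by independence. Since $W(\zeta)-W(E)\prec\lambda\eta$, we obtain in operator norm, with $\Sigma=\mathcal M[\bar R]$,

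$$(A-\Sigma)\bar R=1+O_\prec(\lambda^{1/2}),\qquad (A-\Sigma)\bar Y=(\eta J+\mathcal M[\bar Y])\bar R^*+O_\prec(\lambda^{1/2}). \tag{28}$$

By locality, $\Sigma$, $\mathcal M[\bar Y]$, and their $k$ derivatives are $\prec\lambda^2$. Also $\operatorname{Im}\Sigma\ge0$, because $\mathcal M$ preserves positivity. Set $m=(A-\Sigma)^{-1}$ and $t=|k|-k_b$. Near $t=0$,

$$1/m_b=t\,\partial_ka_b-z_b+O_\prec(t^2+\lambda^2|t|),\qquad z_b\prec\lambda^2,\quad\operatorname{Im}z_b\gtrsim\lambda^2. \tag{29}$$

Split radial integrals at $|t|=\lambda$. Outside, $m_b-1/a_b(k,E)$ integrates to $O_\prec(\lambda)$. Inside, Eq. (29) gives half a residue, up to $O_\prec(\lambda)$. Against smooth functions, $m$ can thus be replaced by $A(E+i0)^{-1}$, and

$$\Sigma=\Sigma^0+O_\prec(\lambda^{5/2}),\qquad\Sigma^0=\mathcal M[A(E+i0)^{-1}].$$

The function $\Sigma^0$ is Lipschitz in $k$ and $E$ with constant $\prec\lambda^2$. At $E=1$, Eq. (11) gives $\operatorname{Im}A(E+i0)^{-1}\simeq\sum_b\delta_b$. Equation (12) then gives, on shell,

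$$\theta_b\operatorname{Im}\Sigma_b\simeq2\lambda^2B_b. \tag{30}$$

The line shape follows. By Eqs. (4) and (10),

$$\bar R_b(k,\zeta)=1+\theta(k)\int\frac{S_b(\epsilon k,\omega)\,d\omega}{\omega^2/\epsilon^2-\zeta}.$$

Take $\epsilon=\Omega$ and $|k|=1/c_b$. Let $E_1=1+O_\prec(\epsilon^{1/2})$ solve $a_b=\operatorname{Re}\Sigma_b^0$. For $\zeta=E_1+\lambda^2z$, with $z$ fixed in the upper half-plane, Eqs. (28) and (30) give

$$\lambda^2\bar R_b/\theta_b\longrightarrow-\frac1{z+2iB_b}.$$

Convergence of these Stieltjes transforms implies that the distribution of $(\omega^2/\epsilon^2-E_1)/\lambda^2$ tends to a Lorentzian of half-width $2B_b$. With $\omega_b=\epsilon\sqrt{E_1}$, this is Eq. (5).

Third, we compute the conductivity. Take $\epsilon=\omega\in I$, $E=1$, and $\eta=2\gamma(\omega)/\omega$, which is of order $\lambda^2$. With $\Xi=\eta J+\mathcal M[\bar Y]$, Eq. (28) reads

$$\bar Y=m\,\Xi\,m^*+O_\prec(\lambda^{1/2}|m|).$$

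Against smooth, rapidly decaying functions, the error integrates to $O_\prec(\lambda^{1/2})$. The LT blocks integrate to $O_\prec(\lambda^2)$, because the two shells are distinct. By isotropy, the diagonal blocks of $\Xi$ have the form $\Xi_b\,n_1\Pi_b$. Equations (29) and (30) therefore give

$$\bar Y\simeq\sum_by_b\,n_1\delta_b,\qquad y_b=\frac{\theta_b\,\Xi_b}{\eta+2\lambda^2B_b}.$$

On shell, $\Pi_bJ\Pi_b\simeq2c_bn_1\Pi_b/\theta_b$. With Eq. (12), this gives $\theta_b\Xi_b\simeq2\eta c_b+2\lambda^2\sum_{b'}B'_{bb'}y_{b'}$, and hence $y\simeq2\eta[\eta+2\lambda^2\mathsf B]^{-1}c$.

Let $\operatorname{tr}$ be the expected trace per unit volume in $x$, and $\|\cdot\|_{\rm HS}$ the associated Hilbert–Schmidt norm. Integrating over the shells,

$$\operatorname{tr}(JRJR^*)=\eta^{-1}\operatorname{tr}(J\bar Y)\simeq\frac1{3\pi}\big(c,[\eta+2\lambda^2\mathsf B]^{-1}c\big). \tag{31}$$

The corresponding trace without the adjoint is much smaller. Indeed $i[A-W,x_1]=J+O_\prec(\lambda)$, so $RJR=-i[R,x_1]+R\,O_\prec(\lambda)R$. The first term contributes $\operatorname{tr}(\bar R\,\partial_{k_1}J)\prec1$ to $\operatorname{tr}(JRJR)$. The second contributes $O_\prec(\lambda/\eta)$, by the first bound in Eq. (23).

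We now return to the atomic current by commuting $x_1$ through the last identity of Eq. (10). Terms in which the commutator falls on $Q$ or $\Lambda$ contain at most one $R$ and have Hilbert–Schmidt norm $O(1/\eta)$. The remaining part of $i[G,x_1]$ is $-G\Lambda[J+O_\prec(\lambda)]\Lambda^*G$. Since $\|G\Lambda\|_{\rm HS}\prec\eta^{-1/2}$, its error term is also $\prec1/\eta$, whereas the main term is of order $\eta^{-3/2}$. Using $\eta\Lambda^*G^*G\Lambda=\operatorname{Im}R$,

$$\eta^2\|[G,x_1]\|_{\rm HS}^2\simeq\operatorname{tr}(J\operatorname{Im}R\,J\operatorname{Im}R)\simeq\tfrac12\operatorname{tr}(JRJR^*).$$

Restore the original units, and let $\mathcal L(t)=2\omega\gamma/(t^2+4\omega^2\gamma^2)$. Uniformly on $I$,

$$\frac1V\sum_{\mu\nu}|\langle\mu|[H,X]|\nu\rangle|^2\,\mathcal L(\omega_\mu^2-\omega^2)\,\mathcal L(\omega_\nu^2-\omega^2)\simeq\frac{\omega^2}{12\pi}\big(c,[\gamma+\omega^4\mathsf B]^{-1}c\big). \tag{32}$$

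Multiply by $k_B/\pi$ and integrate over $I$. The right side becomes that of Eq. (7), which is of order $1/\omega_*$.

On the left, the squared matrix elements have finite total weight because $[H,X]$ is bounded. Fix a small $\delta>0$. Terms with $\omega_\mu$ or $\omega_\nu$ farther than $\delta\omega_*$ from $\omega$ contribute $O(\delta^{-2})$. So do the terms of $\kappa_I$ with $|\omega_\mu-\omega_\nu|>\delta\omega_*$. In the remaining terms, the frequencies and damping rates agree to a factor $1+O(\delta)$, and the convolution of the two Lorentzians gives the kernel of Eq. (6).

Up to these errors, $\kappa_I$ lies between the integrals over $I$ shrunk and enlarged by $O(\delta\omega_*)$. Letting $\gamma_0\to0$ and then $\delta\to0$ proves Eq. (7).

These results suggest a test that needs no dynamics. One computes the relaxed modulus tensor for an ensemble of independent samples, forms Eq. (3), and compares it with linewidths from scattering or simulation. The atom number must be allowed to fluctuate as it does in a subvolume of the bulk. An ensemble at fixed density omits the density term of Eq. (2) and the modulus fluctuations correlated with it.

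The derivation has three limits. It is asymptotic, so it neither covers the 2–10 THz range of Ref. [3] nor gives a percentage for a-Si at room temperature. Anharmonicity enters only through the linewidths of Eq. (6), and Eq. (8), although exact for the band $I$, is proved only as a lower bound for the total conductivity. Finally, assumptions (ii) and (iii) exclude arbitrarily soft quasi-localized modes and long-range stress correlations. Quenched glasses may contain both, and we have not shown that a-Si satisfies these assumptions. A failure of the proposed test at low frequency would indicate that such features matter.

In summary, for stable amorphous networks with short-range disorder of any strength, one static covariance determines the low-frequency line shape, the transport lifetime, and the conductivity of elastic waves. When anharmonic damping is weak, non-propagating vibrations carry a vanishing fraction of the heat.

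---

[1] P. B. Allen, J. L. Feldman, J. Fabian, and F. Wooten, Philos. Mag. B **79**, 1715 (1999).

[2] J. M. Larkin and A. J. H. McGaughey, Phys. Rev. B **89**, 144303 (2014).

[3] J. Moon, B. Latour, and A. J. Minnich, Phys. Rev. B **97**, 024201 (2018); arXiv:1704.08360.

[4] A. Fiorentino, E. Drigo, S. Baroni, and P. Pegolo, arXiv:2307.09370.

[5] C. Caroli and A. Lemaître, Phys. Rev. Lett. **123**, 055501 (2019).

[6] G. Kapteijns, D. Richard, E. Bouchbinder, and E. Lerner, arXiv:2008.08337.

[7] G. Szamel and E. Flenner, J. Chem. Phys. **156**, 144502 (2022).

[8] L. Ryzhik, G. Papanicolaou, and J. B. Keller, Wave Motion **24**, 327 (1996).

[9] J. Lukkarinen and H. Spohn, Arch. Ration. Mech. Anal. **183**, 93 (2007).

[10] A. Black, R. Drogin, and F. Hernández, arXiv:2506.06468.

[11] Y. Gao, arXiv:2612.44282.

[12] M. Duerinckx, A. Gloria, and M. Ruf, arXiv:2303.07684.

[13] T. Schreiber, M. D. Penrose, and J. E. Yukich, Commun. Math. Phys. **272**, 167 (2007).

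[14] L. Isaeva, G. Barbalinardo, D. Donadio, and S. Baroni, Nat. Commun. **10**, 3853 (2019); see also M. Simoncelli, N. Marzari, and F. Mauri, Nat. Phys. **15**, 809 (2019).

[15] A. Gloria, S. Neukamm, and F. Otto, Invent. Math. **199**, 455 (2015); M. Josien and F. Otto, J. Funct. Anal. **283**, 109594 (2022).

[16] M. Duerinckx, A. Gloria, and F. Otto, Commun. Math. Phys. **377**, 259 (2020).

[17] S. Boucheron, O. Bousquet, G. Lugosi, and P. Massart, Ann. Probab. **33**, 514 (2005).
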